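# Half-vortex sheets as exact ground states of rotating two-component Bose-Einstein condensates in spin-dependent optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that straight half-vortex sheets are the exact ground state of the coupled Gross-Pitaevskii equations for a rotating two-component condensate in a deep spin-dependent lattice. The result concerns the bulk. It holds uniformly in the system size, against all competing states, and for arbitrary repulsive couplings. The vortices form two rectangular lattices, displaced along the sheets by exactly half a vortex spacing. This crystal is the ground state when $4m_0\Omega^2T^2>\hbar\omega_w$, where $m_0$ is the atomic mass, $\Omega$ the rotation frequency, $T$ the lattice period and $\omega_w$ the frequency of one well. In the deep-lattice limit this condition is sharp and independent of the interactions. The texture period and the topological charge of the domain walls follow exactly.

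## I. Introduction

Rotation fills a Bose-Einstein condensate with vortices, and numerical minimization of the Gross-Pitaevskii (GP) energy shows that they order. It is much harder to prove that an ordered pattern beats every other state. For one component, single-crystal order has recently been established in the rapid-rotation limit, where the lowest Landau level dominates [1].

For two components, Mueller and Ho [2] predicted a sequence of interlaced lattices in the lowest Landau level. Luo and Wei [3] proved that this sequence is optimal among lattices. At stronger intercomponent repulsion, simulations produce serpentine vortex sheets [4]. Aftalion and Sandier [5] obtained a stripe upper bound in the segregated regime and showed that the interface becomes long, but they did not prove that minimizers are sheets.

Han, Zhang, Jin and Liu [6] proposed straightening the sheets with a spin-dependent lattice. By imaginary-time propagation they found straight half-vortex sheets, separated by domain walls with periodic spin textures. They estimated the periods by assuming rigid-body rotation on average. Related vortex rows occur in one-component lattices [7] and in coupled wires [8]. The closest rigorous results known to us concern layered superconductors at small Josephson coupling [9] and the reduction of deep optical lattices to layered models [10].

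In this paper, we prove that the sheet configuration is the global minimizer of the continuum GP energy, and we locate every vortex. We also determine how neighbouring sheets lock to each other and find the sharp condition for this locking. Neither was obtained in Ref. [6]. We use no Landau-level projection, tight-binding approximation or miscibility assumption. To our knowledge, this is the first proof that a vortex-sheet crystal is a ground state of the continuum two-component GP energy.

Section II defines the model. Section III proves the ground-state theorem, and Sec. IV derives the structure of the domain walls. Section V shows that the threshold is sharp. Section VI states what remains open.

## II. The Model

The components see the potentials $I_0\sin^2kx$ and $I_0\cos^2kx$, with period $T=\pi/k$. We use units $\hbar=m_0=\omega_w=1$, where $\omega_w=k\sqrt{2I_0/m_0}$. Then

$$V_1=V(x)=\frac{\sin^2kx}{2k^2},\qquad V_2=V(x-b),\qquad b=T/2 .$$

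The depth in recoil units is $(T/\pi)^4$, so large $T$ means a deep lattice. We set

$$B=2\Omega,\qquad q=BT,\qquad \kappa=q/2,\qquad d=2\pi/q .$$

To describe the bulk, we replace the harmonic trap and the centrifugal potential by a chemical potential $\mu$, conjugate to the total atom number. In the Landau gauge, with $\rho_a=|\psi_a|^2$,

$$E[\psi]=\int\sum_{a}\Big[\tfrac12|\partial_x\psi_a|^2+\tfrac12|(\partial_y-iBx)\psi_a|^2+(V_a-\mu)\rho_a\Big]+\tfrac12(\rho,\rho)_g, \tag{1}$$

where $(\rho,\rho')_g=\sum_{a,a'}g_{aa'}\int\rho_a\rho'_{a'}$. The domain is the torus defined by

$$\psi(x+Nb,y)=e^{i\kappa Ny}\psi(x,y),\qquad \psi(x,y+L)=\psi(x,y), \tag{2}$$

with any $N\in4\mathbb N$ and $L\in2d\,\mathbb N$. A ground state is a minimizer of $E$. It also minimizes the energy among states with its own atom numbers.

Truncating $|\psi_a|$ at $\sqrt{\mu/g_{aa}}$ strictly lowers $E$ unless it changes nothing. We therefore need only consider states with

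$$\rho_a\le\mu/g_{aa}. \tag{3}$$

Throughout, $g_{11},g_{22},g_{12}>0$, $\mu>1/2$ and $q>0$ are fixed but arbitrary, and $T$ is large. Thus $\mu\gg\Omega$, far from the lowest Landau level, and the stripes may be strongly nonlinear. The positive constants $c,C$ depend only on $g_{aa'},\mu,q$. The notation $X\asymp Y$ means $cY\le X\le CY$, and $o(1)$ refers to $T\to\infty$. No estimate depends on $N$ or $L$.

## III. Half-vortex sheets

Stripe $j$ is centred at $x=jb$. It holds component $a(j)=1$ for even $j$ and $a(j)=2$ for odd $j$. A *profile* is a family of real functions $w_j$, even about $jb$, with $w_{j+2}(x)=w_j(x-T)$. Let $s_j=1$ for even $j$ and $s_j=(-1)^{(j-1)/2}$ for odd $j$, and put

$$\Psi_a=\sum_{a(j)=a}s_j\,w_j(x)\,e^{i\kappa jy}. \tag{4}$$

**Theorem 1.** *There is $T_0(g_{aa'},\mu,q)$ such that, for $T\ge T_0$, there is a profile $w$ for which $\Psi$ solves the GP equations and has the following properties.*

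*(a) If $q>1$, then $\Psi$ is the ground state on every torus (2). It is unique up to two constant phases and a translation along $y$ compatible with (2).*

*(b) The zeros of $\Psi_2$ are exactly the points of $T\mathbb Z\times d\mathbb Z$. Those of $\Psi_1$ are the same lattice shifted by $(T/2,d/2)$. Each zero has winding $+1$, and the other component does not vanish there.*

We first construct $w$ and estimate its tunnelling tails. These tails produce the energy that locks the sheets together.

### A. Construction of the crystal

Below, $m$ runs over the nonzero even integers, $G_{jl}=g_{a(j)a(l)}$, and

$$\varsigma_{jlm}=s_js_{j+m}s_ls_{l+m}=(-1)^{(j+l)m/2}.$$

When only one stripe is involved, we drop $j$ and write $\xi=x-jb$ and $g=G_{jj}$. The GP equations for (4) are the case $\lambda=1$ of

$$F_\lambda(w)_j:=(h_j+U_j[w])w_j+\lambda n_j[w]=0, \tag{5}$$

where

$$h_j=-\tfrac12\partial_\xi^2+\tfrac12B^2\xi^2+V(\xi)-\mu,\qquad U_j[w]=\sum_lG_{jl}w_l^2,$$

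$$n_j[w]=\sum_{l,m}G_{jl}\,\varsigma_{jlm}\,w_{j+m}w_lw_{l+m}.$$

An isolated stripe is described by the positive even solution $u$ of

$$H_0u=0,\qquad H_0=-\tfrac12\partial_\xi^2+\tfrac12\xi^2+gu^2-\mu .$$

This standard one-dimensional GP ground state exists for $\mu>1/2$ and has Gaussian decay. The operator $H_0\ge0$ has discrete spectrum and kernel spanned by $u$, so $H_0+2gu^2>0$. We also write $u$ for the corresponding profile.

With the weight $\nu_j=(1+\xi^2/b^2)^4$, define

$$\|f\|_+^2=\int|f'|^2+(1+V+B^2\xi^2)|f|^2,$$

$$\|v\|_X^2=\sum_{j=0,1}\|\nu_jv_j\|_+^2,\qquad \|v\|_*^2=\sum_{j=0,1}\|\nu_jv_j\|_2^2 .$$

The Sobolev inequality gives $|v_j|\le C\|v\|_X/\nu_j$. Since $\int_0^T(1+V)^{-1}\le C$, we also have $\|v_j\|_{L^1}\le C\|v\|_X$.

At fixed $x$, the cubic terms in (5) are convolutions in the stripe index. Young's inequality therefore bounds the $*$-norm of their trilinear forms by

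$$C\|v\|_*\|v'\|_X\|v''\|_X, \tag{6}$$

with the $*$-norm on any one factor.

**Lemma 1.** *Let $\|v-u\|_X=o(1)$ and $K(p)=-\frac12\partial_\xi^2+\frac12(B\xi-p)^2+V+U[v]-\mu$. For $|p|\le\kappa$,*

$$\langle f,K(p)f\rangle\ge c\|f\|_+^2-C|\langle u,f\rangle|^2,\qquad \langle f,(K(0)+2gu^2)f\rangle\ge c\|f\|_+^2. \tag{7}$$

*Proof.* Use the IMS localization formula [11], with cutoffs that switch at distances between $T^{1/4}$ and $2T^{1/4}$ from the wells $\xi\in T\mathbb Z$. The localization error is $O(T^{-1/2})$.

Outside the wells, $V\ge cT^{1/2}$. In the central well, $K(p)\ge H_0-o(1)$. In any other well, $|B\xi-p|\ge q/2-o(1)$, so $K(p)$ is bounded below by a translate of $H_0+q^2/8-o(1)$.

This proves (7) with $\|f\|_2$ in place of $\|f\|_+$. Combine it with the elementary bound $\langle f,K(p)f\rangle\ge c\|f\|_+^2-C\|f\|_2^2$. ∎

**Lemma 2.** *Equation (5) has solutions $\phi$ for $\lambda=0$ and $w$ for $\lambda=1$. Both are $o(1)$ from $u$ in $X$. Moreover $\phi>0$ and $\|w-\phi\|_X\le C\|n[\phi]\|_*$.*

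*Proof.* Let $\mathcal D$ be the derivative of $F_\lambda$ at $u$. Since $\sum_{l\ne l'}u_lu_{l'}\to0$ uniformly, only terms whose two factors $u$ belong to the same stripe survive in its quadratic form. Hence

$$\langle v,\mathcal Dv\rangle=\sum_{j=0,1}\Big[\langle v_j,(K(0)+2gu_j^2)v_j\rangle+\frac{\lambda g}{2}\sum_m\int u_j^2(v_{j+m}+v_{j-m})^2\Big]+o(1)\|v\|_2^2 .$$

By (7), $\mathcal D$ is uniformly positive.

By (6), $\mathcal D-h$ is bounded in the $*$-norm, in which $h$ has compact resolvent. The Fredholm alternative makes $\mathcal D$ invertible in that space. Testing $\mathcal Dv=f$ with $\nu^2v$ gives

$$\|v\|_X^2\le C\|v\|_*^2+C\|f\|_*^2 .$$

Now $B^2\xi^2=\kappa^2\xi^2/b^2$ is large wherever $\nu$ is large. So $\|v\|_*^2\le\vartheta\|v\|_X^2+C_\vartheta\|v\|_2^2$ for every $\vartheta>0$. Positivity gives $\|v\|_2\le C\|f\|_2$, and therefore $\|v\|_X\le C\|f\|_*$.

Since $\|F_\lambda(u)\|_*=o(1)$, the contraction principle and (6) yield both solutions. The identity $F_1(\phi)-F_1(w)=n[\phi]$ gives the stated bound.

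Finally, $K(0)\phi=0$ when $K$ is built from $U[\phi]$. By (7), the second eigenvalue of $K(0)$ is positive. So $\phi$ is its ground state and has the sign of $u$. ∎

### B. Tunnelling tails

The overlap of two consecutive stripes of the same component is

$$P(\xi)=\phi(\xi+b)\phi(\xi-b).$$

Let $\tau=P(0)$.

**Lemma 3.** *For $\xi,r\ge0$,*

$$\phi(\xi+r)\le Ce^{-r}\phi(\xi),\qquad \phi(\xi+T)\le e^{-cT^2}\phi(\xi). \tag{8}$$

*The functions $\phi(\xi)$ of the two components are comparable on $[0,b]$, so one value $\tau\le e^{-cT^2}$ serves for both. For $|\xi|\le b$,*

$$P(\xi)\asymp\tau\Big(\frac{1+b-|\xi|}{b}\Big)^{q^2/2-1}. \tag{9}$$

*Proof.* The function $\beta=-\phi'/\phi$ is odd and satisfies

$$\beta'=\beta^2-Q,\qquad Q=B^2\xi^2+2V+2U-2\mu .$$

Here $U$ is $T$-periodic, $0\le U\le C$ and $\int_0^TU\le C$.

*Upper bound.* If $Q\le M^2$ on $[\xi-1,\xi+1]$, then $|\beta(\xi)|\le M+1$, since otherwise $\beta$ would blow up in that interval. As $\sqrt{2V}$ is 1-Lipschitz,

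$$|\beta|\le\sqrt{2V}+C(1+B|\xi|). \tag{10}$$

*Wronskian.* Put $D(\xi)=\beta(\xi+b)-\beta(\xi-b)$. Then $W=PD$ is the Wronskian of the two factors of $P$. Since $Q(\xi+b)-Q(\xi-b)=q^2\xi/b$,

$$W(\xi)=\frac{q^2}{b}\int_\xi^\infty rP(r)\,dr>0 . \tag{11}$$

Positivity for negative $\xi$ follows because $P$ is even. In particular, $\beta(\xi+T)>\beta(\xi)$ for all $\xi$.

*Lower bound.* Fix $R$ so that $Q\ge2$ at distance at least $R$ from the wells. We claim that $\beta(\xi_1)\ge0$ for some $\xi_1\in[T-R',T-R]$, where $R'$ is a constant.

If not, $\phi(T-R')\le\phi(T-R)\le C\phi(T)$, with $C$ independent of $R'$. On the other hand, (10) and (11) give

$$\phi(T-R')\phi(R')=P(b-R')\ge\frac{W(b)}{2R'+C}\ge\frac{c\,\phi(T)}{R'+C}.$$

Thus $(R'+C)\phi(R')\ge c$. This is false for a large fixed $R'$, because $\phi\to u$ uniformly.

Now take the barrier $\underline\beta=(\sqrt{2V}-C_1)_+$, with $C_1\ge R'$ and $C_1^2\ge2\mu+2$. It is 1-Lipschitz, vanishes at $\xi_1$, and satisfies $\underline\beta^2-Q\le-2$ on $[R,\xi_1]$. Hence $\beta$ cannot fall below it as $\xi$ decreases from $\xi_1$ to $R$. Together with (10) and (11), this gives

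$$|\beta-\sqrt{2V}|\le C\ \text{ on }[0,T],\qquad \beta\ge\sqrt{2V}-C\ \text{ on }[0,\infty). \tag{12}$$

Integration proves (8) and $\tau\le e^{-cT^2}$.

*Shape of $P$.* For $\xi=b-\zeta$, (12) gives $D=2\sqrt{2V(\zeta)}+O(1)$. For $C\le\zeta\le b$, (11) then gives

$$\partial_\zeta\ln W=\frac{q^2(1-\zeta/b)}{D}=\frac{q^2}{2\zeta}+O(\zeta^{-2}+b^{-1}).$$

Since $W(0)\asymp\tau b$ and $P=W/D$, (9) follows. It extends to $\zeta\le C$ by (10).

*Comparison of the components.* Let $\Delta\beta$ and $\Delta U$ be the differences between the two components. On $[C,T-C]$ the sum of the two functions $\beta$ is at least 1, so $|\Delta\beta|'\ge|\Delta\beta|-2|\Delta U|$. Integrating gives $\int_0^T|\Delta\beta|\le C$. ∎

Define

$$I_{jlm}=\int w_jw_{j+m}w_lw_{l+m}\,dx,\qquad \ell=1+|m|+|l-j|,\qquad \epsilon=b^{-1/2}+b^{(1-q^2)/2}.$$

By symmetry, all $I_{jlm}$ with $|m|=2$ and $|l-j|=1$ have a common value $J$. Note that $\epsilon\to0$ exactly when $q>1$.

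**Lemma 4.** *For every $q$,*

$$\|w-\phi\|_X\le C\epsilon\sqrt b\,\tau . \tag{13}$$

*If $q>1$, then $J\asymp b\tau^2$, $|I_{j,j,\pm2}|\le CJ$, and*

$$\|w_{j+m}w_lw_{l+m}\|_2\le C\epsilon\sqrt J\,\ell^{-8},\qquad |I_{jlm}|\le C\epsilon J\,\ell^{-8}. \tag{14}$$

*The last bound excludes the cases $|m|=2$, $|l-j|\le1$. For every $q$ and all indices, both left sides of (14) are at most $e^{-cT^2}\ell^{-8}$.*

*Proof.* By (8), $P(\xi)\le CP(b)e^{-(|\xi|-b)}$ for $|\xi|>b$. For $|m|\ge4$, repeatedly move the more distant of the two centres towards $x$ by $T$. Then (8) gives

$$\phi_l\phi_{l+m}\le\tau\,e^{-c|m|T^2}e^{-r},$$

where $r$ is the distance from $x$ to the segment joining the centres.

By (9), $P$ has size $\tau$ at the intermediate stripe and size $\tau b^{1-q^2/2}$ at its own two stripes. Both sizes are at most $\epsilon\sqrt b\,\tau$. Using $\phi\le Ce^{-|\xi|}$, we obtain

$$\|\nu_j\phi_{j+m}\phi_l\phi_{l+m}\|_2\le C\epsilon\sqrt b\,\tau e^{-\ell}.$$

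Summation and Lemma 2 prove (13).

For $q>1$, the power in (9) is square integrable, so $\|\nu_j\nu_{j+m}\phi_j\phi_{j+m}\|_2\le C\sqrt b\,\tau$. The overlaps $\phi_0\phi_2$ and $\phi_1\phi_3$ are both comparable to $\tau$ on $[5b/4,7b/4]$. Their scalar product is therefore $\asymp b\tau^2$.

The overlaps $\phi_0\phi_2$ and $\phi_2\phi_4$ meet only near stripe 2, and their scalar product is at most $C\tau^2b^{2-q^2}$. More distant pairs and longer overlaps are exponentially smaller. This proves the assertions with $\phi$ in place of $w$.

Finally, the product of the weights $\nu$ of the three or four factors is at least $c\ell^8$ everywhere. Replacing $\phi$ by $w$ thus changes a triple product by at most $C\|w-\phi\|_X\ell^{-8}$ in $L^2$. For $q>1$ it changes $I_{jlm}$ by at most $C\|w-\phi\|_X\sqrt b\,\tau\ell^{-8}$. Now use (13). For general $q$, the same estimates hold up to powers of $b$, which $\tau\le e^{-cT^2}$ absorbs. ∎

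### C. Global minimality

Let $\psi$ satisfy (3). In this subsection, $K(p)$ and $n$ are built from $w$.

**Decomposition.** Write each wave number of $\psi_a$ along $y$ as $\kappa j+p$, with $a(j)=a$ and $-\kappa\le p<\kappa$. By (2), the Fourier coefficients $f_{j,p}(\xi)$, with $j$ taken modulo $N$, are functions on the whole line. Split them as

$$f_{j,p}=s_j(\gamma_{j,p}w+v_{j,p}),\qquad v_{j,p}\perp w .$$

Choose a smooth cutoff $0\le\chi\le1$ with $\chi(p)=1$ for $|p|\le q/16$ and $\chi(p)=0$ for $|p|\ge q/8$. Define envelopes $A_j$ and a remainder $\eta$ by

$$A_j(y)=\sum_p\chi(p)\gamma_{j,p}e^{ipy},\qquad \tilde\Psi_a=\sum_{a(j)=a}s_jA_jw_je^{i\kappa jy},\qquad \eta=\psi-\tilde\Psi .$$

Each $A_j$ is the convolution of the integrable kernel of $\chi$ with $s_j\|w_j\|_2^{-2}e^{-i\kappa jy}\int w_j\psi_a\,dx$. Hence $A_j$, $\tilde\Psi$ and $\eta$ are bounded by $C$.

Put $\alpha_j=|A_j|^2-1$ and $z_j=\bar A_{j-1}A_{j+1}$. The phase of $z_j$ gives the displacement of the sheet on the line $x=jb$. We measure the distance from the crystal by

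$$\mathcal H=\sum_j\!\int|A_j'|^2dy+\sum_a\!\int(1+V_a)|\eta_a|^2,$$

$$\mathcal A=\sum_j\!\int\alpha_j^2\,dy,\qquad \mathcal Z=\sum_j\!\int|z_{j+1}-z_j|^2dy .$$

We shall prove that, for $q>1$,

$$\boxed{E[\psi]-E[\Psi]\ \ge\ c\,(\mathcal H+\mathcal A+J\mathcal Z).} \tag{15}$$

We start from a splitting of the energy around a reference density, in the spirit of Ref. [12]. Let $\bar\rho_a=\sum_{a(j)=a}w_j^2$, and let $\mathcal K$ be the operator with fibres $K(p)$. Then

$$E[\psi]=\langle\psi,\mathcal K\psi\rangle+\tfrac12(\rho-\bar\rho,\rho-\bar\rho)_g-\tfrac12(\bar\rho,\bar\rho)_g . \tag{16}$$

Write $\rho-\bar\rho=\delta^0+\delta+\sigma$, where

$$\delta^0_a=\sum_{a(j)=a}\alpha_jw_j^2,\qquad \delta_a=2\,\mathrm{Re}\,\overline{\tilde\Psi}_a\eta_a+|\eta_a|^2,$$

$$\sigma_a=\sum_{a(j)=a}\sum_ms_js_{j+m}\bar A_jA_{j+m}w_jw_{j+m}e^{i\kappa my}.$$

The envelopes contain only wave numbers $|p|\le q/8$, so $(\delta^0,\sigma)_g=0$. With $\varrho=\delta^0+\delta$, the middle term of (16) is therefore

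$$\tfrac12(\varrho,\varrho)_g+\tfrac12(\sigma,\sigma)_g+(\sigma,\delta)_g .$$

We estimate these three terms and the quadratic term in turn.

**Step 1: the quadratic term.** We have $K(p)=K(0)-pB\xi+p^2/2$, $K(0)w=-n$ and $\langle w,\xi w\rangle=0$. In each fibre,

$$\langle f,K(p)f\rangle=-|\gamma|^2\langle w,n\rangle-2\,\mathrm{Re}\,\bar\gamma\langle n+pB\xi w,v\rangle+\tfrac12p^2|\gamma|^2\|w\|_2^2+\langle v,K(p)v\rangle .$$

Here $\|n\|_2$ and $\|B\xi w\|_2$ are $o(1)$, and $1-\chi\le C|p|$. So this expression equals

$$-|\chi\gamma|^2\langle w,n\rangle-2\,\mathrm{Re}\,\chi\bar\gamma\,\langle n,(1-\chi)\gamma w+v\rangle+\tfrac12p^2|\gamma|^2\|w\|_2^2+\langle v,K(p)v\rangle,$$

up to $o(1)(p^2|\gamma|^2+\|v\|_2^2)$.

Lemma 1 gives $\langle v,K(p)v\rangle\ge c\|v\|_+^2$, because $v\perp w$ and $w\to u$. The fibre of $\eta$ is $s_j[(1-\chi)\gamma w+v]$. Summing over the fibres, we find

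$$\langle\psi,\mathcal K\psi\rangle\ge c\mathcal H-\sum_j\langle w_j,n_j\rangle\!\int|A_j|^2dy-2\,\mathrm{Re}\langle\mathcal N,\eta\rangle, \tag{17}$$

where $\mathcal N_a=\sum_{a(j)=a}s_jA_jn_je^{i\kappa jy}$.

**Step 2: the density term.** Different stripes overlap only by $o(1)$, so $\|\delta^0\|_2^2\ge c\mathcal A$. Also $|\delta_a|\le C|\eta_a|$. The Cauchy-Schwarz inequality gives

$$\int(1+V_a)\varrho_a^2\le C(\mathcal A+\mathcal H).$$

Since $\sqrt{V_1}+\sqrt{V_2}\ge cb$ everywhere, it follows that $|\int\varrho_1\varrho_2|\le Cb^{-1}(\mathcal A+\mathcal H)$. This is why no miscibility condition is needed. For any $0<\vartheta<1$,

$$\tfrac12(\varrho,\varrho)_g\ge\vartheta(c\mathcal A-C\mathcal H)-o(1)(\mathcal A+\mathcal H). \tag{18}$$

**Step 3: the locking term.** By the band limitation again,

$$\tfrac12(\sigma,\sigma)_g=\tfrac12\sum_{j,l,m}G_{jl}\varsigma_{jlm}I_{jlm}\int\mathrm{Re}\,M_{jlm}\,dy,\qquad M_{jlm}=\bar A_jA_{j+m}A_l\bar A_{l+m}.$$

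Let a hat denote replacement of each $A_j$ by $A_j/|A_j|$, or by 1 if $A_j=0$. This changes $A_j$ by at most $|\alpha_j|$.

For $m>0$, we have $\overline{\hat A}_j\hat A_{j+m}=\hat z_{j+1}\hat z_{j+3}\cdots\hat z_{j+m-1}$, and negative $m$ follows by conjugation. Thus $|\hat M_{jlm}-1|$ is bounded by a sum of at most $\ell^2$ differences $|\hat z_{i+1}-\hat z_i|$. At fixed $l-j$ and $m$, this yields

$$\sum_j\int|\hat M_{jlm}-1|^2dy\le C\ell^4(\mathcal A+\mathcal Z). \tag{19}$$

Define $R_{jlm}$ by

$$\mathrm{Re}\,M_{jlm}=1+\tfrac12(\alpha_j+\alpha_{j+m}+\alpha_l+\alpha_{l+m})+R_{jlm}.$$

Since $\mathrm{Re}\,\hat M=1-\frac12|\hat M-1|^2$, the bound in (19) also holds for $\sum_j\int|R_{jlm}|$.

The four linear terms contribute equally, by symmetry. They sum to $\sum_j\langle w_j,n_j\rangle\int\alpha_j$, which cancels the corresponding part of (17).

For $|m|=2$ and $|l-j|\le1$, we use the exact expressions

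$$R_{jjm}=\alpha_j\alpha_{j+m},\qquad R_{j,j+1,2}=-\tfrac12|z_{j+2}-z_{j+1}|^2+\tfrac12(\alpha_j\alpha_{j+2}+\alpha_{j+1}\alpha_{j+3}).$$

There are four terms of the second kind for each $j$, all with $\varsigma=-1$. The remaining terms are summable by (14) and (19). Consequently,

$$\tfrac12(\sigma,\sigma)_g-\sum_j\langle w_j,n_j\rangle\!\int|A_j|^2\ \ge\ -\tfrac L2\sum_j\langle w_j,n_j\rangle+(g_{12}-C\epsilon)J\mathcal Z-CJ\mathcal A . \tag{20}$$

**Step 4: the mixed term.** Since $\|\sigma\|_\infty=o(1)$,

$$(\sigma,\delta)_g-2\,\mathrm{Re}\langle\mathcal N,\eta\rangle=2\,\mathrm{Re}\langle\mathcal R,\eta\rangle+o(1)\mathcal H,$$

where

$$\mathcal R_a=\sum_{a(j)=a}s_je^{i\kappa jy}\sum_{l,m}G_{jl}\varsigma_{jlm}\,(A_{j+m}A_l\bar A_{l+m}-A_j)\,w_{j+m}w_lw_{l+m}.$$

Terms with different $j$ have disjoint spectra along $y$. The bracket is bounded by $|\hat M_{jlm}-1|$ plus $C$ times the four values of $|\alpha|$. Equations (14) and (19) give

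$$|\langle\mathcal R,\eta\rangle|\le C\epsilon\sqrt{J(\mathcal A+\mathcal Z)\,\mathcal H}. \tag{21}$$

**Conclusion.** The constants in (16) and (20) add up to $E[\Psi]$, as the case $A_j=1$, $\eta=0$ shows. Add (17), (18), (20) and (21). Choose $\vartheta$ small and then $T$ large. Since $\epsilon\to0$ and $J\to0$, the error terms are absorbed and (15) follows.

If $E[\psi]=E[\Psi]$, then $\eta=0$, each $A_j$ is a constant of modulus one, and all $z_j$ equal one number $e^{iqy_0}$. Hence $\psi_a(x,y)=e^{i\vartheta_a}\Psi_a(x,y+y_0)$ for constants $\vartheta_a$. This proves Theorem 1(a). ∎

### D. Positions of the vortices

By inversion and magnetic translation, it suffices to study $\Psi_1$ for $0\le x\le b+1$. There $\phi_0\ge e^{-CT}\sqrt\tau$. Equations (8) and (13) give

$$\Psi_1/\phi_0=1+\Theta(x)e^{iqy}+O(e^{-cT^2}),\qquad \Theta=\phi_2/\phi_0 . \tag{22}$$

The error bound also holds for first derivatives. For the tails of $\phi$ this follows from (10). For $w-\phi$, subtracting the two equations (5) controls the second derivative with a loss of only a power of $T$.

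We have $\Theta(b)=1$ and $(\ln\Theta)'=D(x-b)>0$, with $D\asymp b$ near $x=b$. In the orientation-preserving coordinate $Z=\ln\Theta+iqy$, the right side of (22) is a small $C^1$ perturbation of $1+e^Z$. It therefore has exactly one zero per period $d$, of winding $+1$.

Symmetry fixes the position of that zero, because $\Psi_1(b,d/2)=\sum_i(-1)^iw_{2i}(b)=0$. The same argument applies to $\Psi_2$, for which $s_{-j}=-s_j$ gives $\Psi_2(0,0)=0$. The two sets of zeros are disjoint. This proves Theorem 1(b). ∎

In ordinary units, the vortex spacing is exactly $d=\pi\hbar/(m_0\Omega T)$. Returning to the symmetric gauge, the velocity on stripe $j$ is $v_y=\kappa j-\Omega x$, up to $O(e^{-cT^2})$. It therefore increases by $2\Omega T$ across each sheet, as found numerically in Ref. [6].

## IV. Domain-wall trains

The pseudospin $\mathbf S=\Psi^\dagger\boldsymbol\sigma\Psi/|\Psi|^2$ is smooth, because $\Psi$ has no common zero. Consider the region $0\le x\le b$. By (22) and its analogue for $\Psi_2$,

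$$\Psi_1=\phi_0\,[1+O(e^{-cT^2})]\quad(x\le3b/4),\qquad \Psi_2=\phi_1e^{i\kappa y}[1+O(e^{-cT^2})]\quad(x\ge b/4).$$

Throughout the region, $|\Psi_1|\le C\phi_0$ and $|\Psi_2|\le C\phi_1$. By Lemma 3 and (12), the ratio $\phi_1/\phi_0$ is of order one at $x=b/2$ and has logarithmic derivative $\asymp b$. The wall $S_z=0$ is therefore a single curve $x=b/2+O(1/b)$.

On the wall between stripes $j$ and $j+1$, the relative phase is

$$\theta_2-\theta_1=(-1)^j\kappa y+\arg(s_js_{j+1})+O(e^{-cT^2}). \tag{23}$$

The texture has period exactly $2d$, and its sense of rotation alternates from wall to wall.

The topological charge is also exact. The field $\mathbf S$ is periodic on a cell of size $2T\times2d$. The preimages of the north pole in this cell are the four zeros of $\Psi_2$, all of the same sign. So the degree has magnitude 4.

Translations by $T$ or $d$, and inversion, only rotate $\mathbf S$ about the $z$ axis. They preserve the charge density. Each of the eight rectangles of size $b\times d$ between consecutive stripes thus carries charge of magnitude $1/2$. In ordinary units,

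$$\kappa=\frac{m_0\Omega T}{\hbar},\qquad \text{charge per unit wall length}=\frac{m_0\Omega T}{2\pi\hbar}. \tag{24}$$

For $q>1$, the estimates of Ref. [6] are therefore exact properties of the bulk ground state.

## V. Texture control

Equation (24) gives the dependence of the textures on $\Omega$ and $T$. The lattice depth provides a further control, because it decides the relative position of the sheets. The condition $q>1$ reads

$$I_0<I_c=\frac{8m_0^3\Omega^4T^6}{\pi^2\hbar^2}. \tag{25}$$

The intercomponent locking energy is of order $b\tau^2$. The competing energy, from tunnelling into the same stripe from both sides, is of order $b^{2-q^2}\tau^2$. These orders cross at $q=1$, whatever the couplings.

**Theorem 2.** *Let $T$ be large, depending only on $g_{aa'},\mu,q$.*

*(a) For every $q>0$, every ground state satisfies $\mathcal H+\mathcal A\le e^{-cT^2}NL$.*

*(b) If $q<1$ and $N\in8\mathbb N$, then $\Psi$ is not a ground state.*

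Thus the stripes and their wave numbers $\kappa j$ persist in mean square for every $q$, while the rectangular locking is lost for $q<1$.

*Proof of (a).* Repeat Sec. III C with the last assertion of Lemma 4 in place of (14). Since $\mathcal Z\le CNL$, this gives

$$E[\psi]-E[\Psi]\ge c(\mathcal H+\mathcal A)-e^{-cT^2}NL .$$

The left side is nonpositive for a ground state.

*Proof of (b).* We compare $\Psi$ with a staggered state. Put $t_j=\phi_j(jb+T)$. By (9) and (13),

$$t_0\asymp t_1\asymp t:=\tau b^{1-q^2/2},\qquad \|w-\phi\|_X\le Ct .$$

It suffices to show that every sequence $T\to\infty$ has a subsequence on which $\Psi$ loses.

**The limiting problem.** By (10), along a subsequence, $\phi_{j+2}(jb+\xi)/t_j$ converges locally to a positive solution $f$ of

$$H_qf=0,\qquad H_q=H_0+q^2/2 .$$

Write $\check f(\xi)=f(-\xi)$. By (8) and (9), the overlaps $\phi_j\phi_{j\pm2}/t_j$ are bounded by $C(1+|\xi|)^{q^2/2-1}$ for $|\xi|\le b$. This bound is square integrable because $q<1$. So they converge in $L^2$ on that range, to $uf$ and $u\check f$.

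For each component, define

$$\mathcal Q_\pm=\inf_v\Big\{\tfrac12\langle v,H_qv\rangle+g\int u^2(f\pm\check f+v)^2\Big\}.$$

With $\Gamma=2gu^2$, completing the square gives

$$\mathcal Q_+-\mathcal Q_-=2\int\Gamma f\,(\check f-Y),\qquad Y=(H_q+\Gamma)^{-1}\Gamma\check f .$$

The positive function $\check f$ solves the same equation as $Y$. Applying the maximum principle to Dirichlet problems on increasing intervals gives $Y\le\check f$. Moreover $Y\ne\check f$, since $H_q>0$ has no square-integrable zero mode. Hence $\mathcal Q_+>\mathcal Q_-$.

**Comparison of energies.** Use (16) with $\phi$ in place of $w$, and call its constant term $E_0$. Now $\mathcal K$ annihilates every superposition of the modes $\phi_je^{i\kappa jy}$.

Both states considered below differ from such a superposition by a remainder $R$ with $\int(1+V_a)|R_a|^2\le Ct^2NL$. The overlaps of each component concentrate in $L^2$ near its own stripes. As in Step 2, the $g_{12}$ term of (16) is therefore $o(t^2)NL$.

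For $\Psi$, pass to a weak limit $v_0$ of $(w_{j+2}-\phi_{j+2})(jb+\xi)/t_j$. Localize as in Lemma 1. Since $K(0)\ge0$, we may discard all pieces except the two adjacent wells. In the limit these contribute at least

$$2\langle v_0,H_qv_0\rangle\ge\tfrac12\langle v,H_qv\rangle,\qquad v=v_0+\check v_0 .$$

Near stripe $j$, the first harmonic of the density, divided by $t_j$, converges to $\pm2u(f+\check f+v)\cos qy$. Lower semicontinuity yields

$$E[\Psi]-E_0\ge\frac{NL}{2}\sum_{j=0,1}t_j^2\,\big(\mathcal Q_{+,j}-o(1)\big).$$

For the competitor, choose signs with $s'_{j+4}=-s'_j$, which is allowed when $N\in8\mathbb N$. Take

$$\psi'_a=\sum_{a(j)=a}\big[s'_j\phi_j+s'_{j+2}\,t_j\,v_j\cos qy\big]e^{i\kappa jy}.$$

Here $v_j$ is a fixed real, smooth, compactly supported near-minimizer for $\mathcal Q_{-,j}$, centred on stripe $j$. The two incoming tails now have opposite signs. The first density harmonic, divided by $t_j$, converges in $L^2$ to $\pm2u(f-\check f+v_j)\cos qy$, and all other harmonics are $o(t)$. The quadratic term converges to $\frac12\langle v_j,H_qv_j\rangle$ on the same scale.

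So $E[\psi']-E_0$ approaches $\frac{NL}{2}\sum_{j=0,1}t_j^2\mathcal Q_{-,j}$ as closely as we wish, on the scale $t^2NL$. Since $\mathcal Q_-<\mathcal Q_+$ for both components, $E[\psi']<E[\Psi]$. ∎

## VI. Conclusions

We have proved that, in a deep spin-dependent lattice with $q>1$, the ground state of the coupled GP equations is exactly a crystal of straight half-vortex sheets. The theorem holds for all repulsive couplings and on tori of any size. Inequality (15) bounds from below the cost of every deformation. For $q<1$, a staggered state has lower energy, so the threshold (25) is sharp in the deep-lattice limit.

The results have definite limits. They concern the untrapped bulk with a common chemical potential, and we have not computed $T_0$. The main example of Ref. [6] has $q^2\approx1.6$ and $T\approx9.3$ in our units. It lies on the rectangular side of (25), but we do not claim that this value of $T$ exceeds $T_0$. The locking energy $g_{12}J$ is exponentially small, so the relative position of the sheets is much more fragile than the stripes themselves. The case $q=1$ and the exact ground state for $q<1$ remain open.
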